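\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Shellability of Cohen-Macaulay edge ideals]{Cohen-Macaulay edge ideals whose height exceeds half of the number of vertices by at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph without isolated vertices such that $2\height I(G)\le \sharp V(G)+4$. We prove that $G$ is Cohen-Macaulay if and only if its independence complex is pure and shellable. The constant $4$ is best possible.
\end{abstract}

\maketitle

\section*{Introduction}

All graphs are finite and simple. For a graph $G$, let $I(G)$ be its edge ideal in $S=K[x_v : v\in V(G)]$, where $K$ is a field, and let $\Delta(G)$ be the complex of its independent sets. We call $G$ Cohen-Macaulay if $S/I(G)$ is. Shellable complexes are always understood to be pure. If $G$ has no isolated vertices, its \textit{defect} is
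\[
\delta(G)=2\height I(G)-\sharp V(G).
\]
An unmixed graph has $\delta(G)\ge 0$ \cite{GV}. Crupi, Rinaldo and Terai settled the case of equality.

\begin{Theorem}[\cite{CRT}]\label{th:CRT}
For an unmixed graph $G$ without isolated vertices and with $\delta(G)=0$, Cohen-Macaulayness of $G$ is equivalent to each of the following: $\Delta(G)$ is strongly connected; $G$ has a unique perfect matching; $\Delta(G)$ is shellable.
\end{Theorem}

Vertex decomposability was added to this list in \cite{MM} and \cite{CV}. The version for K\"onig graphs in \cite{CCR} again concerns defect $0$, and the unmixed graphs of defect at most $1$ are described in \cite{RV}. Other results bound the size of the graph. Computer searches show that Cohen-Macaulay graphs with at most $10$ vertices are vertex decomposable \cite{BVV}, and they identify the exceptions with $11$ vertices \cite{VT}. For closed normal pseudomanifolds $\Delta(G)$, Basak, Ghosh and Gupta \cite{BGG} classify those of defect at most $4$, and find only spheres.

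The criteria by strong connectedness and by matchings stop at defect $0$. Indeed, the $7$-cycle has a M\"obius band as its independence complex, and the triangle is Cohen-Macaulay without a perfect matching. Our purpose is to find the exact range of defects in which the criterion by shellability holds. In Sections 2--4 we prove:

\begin{Theorem}\label{th:main}
Let $G$ be a graph without isolated vertices such that
\[
2\height I(G)\le \sharp V(G)+4 .
\]
Then the following are equivalent:
\begin{enumerate}
\item $G$ is Cohen-Macaulay over some field.
\item $G$ is Cohen-Macaulay over every field.
\item $\Delta(G)$ is shellable.
\end{enumerate}
\end{Theorem}

The number of vertices is not bounded, and the proof uses no computer. We fix a facet $F$ and filter $\Delta(G)$ by the stars of the vertices of $F$. The quotients are Cohen-Macaulay relative complexes of codimension at most $\delta(G)$. They are always shellable when $\delta(G)\le3$. When $\delta(G)=4$, a minimal counterexample must have a very sparse subgraph $G-F$ for every $F$, and we exclude this by an extremal choice of $F$.

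In Section 5 we show that the theorem is sharp in two respects.

\begin{Theorem}\label{th:sharp}
{\rm (i)} For every $d\ge5$ there is a graph of defect $d$ which satisfies condition {\rm (1)} of Theorem \ref{th:main}, but neither {\rm (2)} nor {\rm (3)}.

{\rm (ii)} For every $d\ge3$ there is a graph $G$ of defect $d$ such that $\Delta(G)$ is shellable but not vertex decomposable.
\end{Theorem}

Part (i) comes directly from the known flag projective plane on $11$ vertices. Part (ii) is a new construction. It shows that the approach of \cite{MM} and \cite{CV} cannot give Theorem \ref{th:main}. We do not determine the exact range for vertex decomposability.

\section{Preliminaries}

This section fixes notation and collects the known results that we use. See \cite{BH} and \cite{St} for background.

We write $h+v$ for $h\cup\{v\}$ and $h-v$ for $h\setminus\{v\}$. Adjacency in a graph is denoted by $u\sim v$, open and closed neighborhoods by $N(\cdot)$ and $N[\cdot]$, and the independence number by $\alpha(G)$. Thus $\delta(G)=\sharp V(G)-2\alpha(G)$ if there are no isolated vertices. In general we define $\delta(G)$ after deleting the isolated vertices.

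For an independent set $T$ put $G_T=G-N[T]$, so that $\Delta(G_T)$ is the link of $T$. If $G$ is Cohen-Macaulay, then $\Delta(G)$ is pure and strongly connected, and every $G_T$ is Cohen-Macaulay.

A graph is \textit{$\alpha$-critical} if the deletion of any edge increases $\alpha$.

\begin{Theorem}[Hajnal \cite{Ha}; see {\cite[Chapter 12]{LP}}]\label{th:Hajnal}
In an $\alpha$-critical graph $L$ without isolated vertices, every degree is at most $\sharp V(L)-2\alpha(L)+1$.
\end{Theorem}

A \textit{relative complex} on a finite set $V$ is a family $\Psi$ of subsets of $V$, called faces, which contains the interval $[g,f]=\{h: g\subseteq h\subseteq f\}$ whenever it contains $g$ and $f$. Its maximal faces are its \textit{facets}. Its Stanley-Reisner module $K[\Psi]$ has as a basis the monomials with support in $\Psi$. Its chain complex over $K$ has the faces as a basis. We grade this complex \textit{by cardinality}, and write $H_i(\Psi)$ and $H^i(\Psi)$ accordingly. For $g,W\subseteq V$ put
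\[
\Psi_g=\{h\in\Psi: h\supseteq g\},\qquad \Psi|_W=\{h\in\Psi: h\subseteq W\}.
\]

We call $\Psi$ \textit{Cohen-Macaulay of rank $r$} if $K[\Psi]$ is zero or Cohen-Macaulay of dimension $r$. By the relative Reisner criterion \cite[Theorem III.7.2]{St}, this means that
\begin{equation}\label{eq:R}
H_i(\Psi_g)=0\quad\mbox{for all } g\subseteq V \mbox{ and all } i\ne r .
\end{equation}
In a squarefree degree $W$, the Koszul complex of $K[\Psi]$ is the cochain complex of $\Psi|_W$. This gives Hochster's formula
\begin{equation}\label{eq:H}
\Tor_i(K[\Psi],K)_W\cong H^{\sharp W-i}(\Psi|_W).
\end{equation}

A subset $\Phi\subseteq\Psi$ is \textit{lower} if it contains every face of $\Psi$ lying in a member of $\Phi$. In this case there is an exact sequence
\begin{equation}\label{eq:S}
0\to K[\Psi\setminus\Phi]\to K[\Psi]\to K[\Phi]\to0 .
\end{equation}
So if $\Psi$ and $\Phi$ are Cohen-Macaulay of rank $r$, then so is $\Psi\setminus\Phi$.

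We call $\Psi$ \textit{shellable of rank $r$} if it has an ordered partition into intervals $[g_i,f_i]$ with $\sharp f_i=r$, all of whose initial unions are lower. For simplicial complexes this is the usual notion. Shellable relative complexes are Cohen-Macaulay over every field. If $\Phi$ is lower and both $\Phi$ and $\Psi\setminus\Phi$ are shellable of rank $r$, then so is $\Psi$. The join $\Psi*\Psi'=\{h\cup h': h\in\Psi,\ h'\in\Psi'\}$ of shellable relative complexes on disjoint sets is shellable. For such uses of relative shellings see \cite[Section III.7]{St} and \cite{SW}.

\section{Irreducibility}

Here we study the Cohen-Macaulay relative complexes that cannot be split by \eqref{eq:S}. Throughout, $\Psi$ is Cohen-Macaulay of rank $r$.

A \textit{ridge} of a facet $f$ is a set $f-v$ with $v\in f$. It is \textit{absent} if it is not in $\Psi$, \textit{free} if it is in $\Psi$ and lies in only one facet, and \textit{inner} otherwise. In the \textit{dual graph}, two facets are adjacent if they share an inner ridge.

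\begin{Lemma}\label{lem:closure}
Let $g\subseteq V$ and let $\mathcal U$ be a component of the dual graph of $\Psi_g$.
\begin{enumerate}
\item[(i)] If $g\in\Psi$, then $\mathcal U$ is the only component.
\item[(ii)] The faces of $\Psi_g$ lying in facets of $\mathcal U$ span a direct summand of the chain complex of $\Psi_g$.
\item[(iii)] If no facet of $\mathcal U$ has an absent ridge containing $g$, then $g\in\Psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $g\in\Psi$, then $\{h\setminus g: h\in\Psi_g\}$ is a Cohen-Macaulay simplicial complex, hence strongly connected. This proves (i), and (ii) follows by applying (i) to each face.

We prove (iii) by induction on $r-\sharp g$. It is clear when $r-\sharp g\le1$. Otherwise, by induction, $g+v\in\Psi$ for every vertex $v\notin g$ of a facet of $\mathcal U$. If $g\notin\Psi$, the summand in (ii) is therefore a shift of the unaugmented chain complex of a nonempty simplicial complex. Then $H_{\sharp g+1}(\Psi_g)\ne0$, contrary to \eqref{eq:R}.
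\end{proof}

A nonempty $\Psi$ is \textit{irreducible} if no nonempty proper lower subset is Cohen-Macaulay of rank $r$. It is \textit{exceptional} if it is irreducible and is not an interval. By repeated splitting we see:

\medskip
(*) If $\Psi$ is not shellable, then it contains an exceptional relative complex of rank $r$.

\begin{Lemma}\label{lem:exc}
Let $\Psi$ be exceptional and let $f$ be a facet.
\begin{enumerate}
\item[(i)] $\Psi|_f$ is not an interval.
\item[(ii)] $H_r(\Psi)=0$. If $f-v$ is free, then no $r$-cycle of $\Psi_{\{v\}}$ involves $f$.
\item[(iii)] At least three ridges of $f$ are not free.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Otherwise $\Psi|_f$ would be a proper Cohen-Macaulay lower subset.

(ii) Suppose that $\Psi_g=[g,f]$, and put $s=f\setminus g$. The lower subset $\Psi'=\Psi\setminus[g,f]$ is nonempty and proper, so it is not Cohen-Macaulay of rank $r$.

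The complex $[g,f]_h$ is acyclic unless $s\subseteq h\subseteq f$, in which case it equals $\{f\}$. If an $r$-cycle of $\Psi_s$ involved $f$, then $H_r(\Psi_h)\to H_r(\{f\})$ would be onto for all these $h$. The long exact sequence would then give \eqref{eq:R} for $\Psi'$. So there is no such cycle. The choices $g=f$ and $g=f-v$ give (ii).

(iii) Let $g$ be the set of $v\in f$ such that $f-v$ is not free. By Lemma \ref{lem:closure} we have $\Psi_g=[g,f]$. Keep the notation $s$ and $\Psi'$, and put $e=\sharp V-r$.

The space $\Tor_e(K[\Psi_g],K)$ is one-dimensional and lies in degree $V\setminus s$. Under \eqref{eq:H}, its image in $\Tor_e(K[\Psi],K)$ is spanned by the class of the cochain $g^*$ of $\Psi|_{V\setminus s}$. If this class were nonzero, then $\Tor_{e+1}(K[\Psi'],K)=0$, and $\Psi'$ would be Cohen-Macaulay of rank $r$. Hence $g^*$ is a coboundary.

If $g=\emptyset$, then $\Psi$ is an interval. If $g=\{p\}$, then $\emptyset\in\Psi$ and $p$ is the only vertex of $\Psi$ outside $s$, so again $\Psi$ is an interval.

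Suppose that $g=\{p,q\}$. There is a function $\phi\colon V\setminus s\to K$, vanishing at every $w$ with $\{w\}\notin\Psi$, such that $g$ is the only two-element face of $\Psi|_{V\setminus s}$ on which $\phi$ is not constant. We may assume $\phi(p)\ne0$. Put
\[
T=\phi^{-1}(\phi(p)),\qquad \Phi=\{h\in\Psi: h\cap T=\emptyset\},\qquad \rho=f-p .
\]
Each vertex of $T$ is a face of $\Psi$. So a face $h$ meeting $T$ either lies in $T\cup s$, or contains $g$ and lies in $f$. In both cases $h\setminus T\subseteq\rho$. It follows that $(\Psi\setminus\Phi)\cup[\emptyset,\rho]$ is a simplicial complex.

Consequently, for every $h$, the connecting map
\[
H_{i+1}((\Psi\setminus\Phi)_h)\to H_i(\Phi_h)
\]
factors through $H_i([h,\rho])$, which is zero for $h\ne\rho$. For these $h$ the space $H_i(\Phi_h)$ embeds in $H_i(\Psi_h)$.

The ridge $\rho$ is not free, since $p\in g$. It is not absent, since then $\Psi|_f=[\{p\},f]$. So $\rho$ lies in a second facet. This facet contains $q\notin T\cup s$, and hence belongs to $\Phi$. Thus \eqref{eq:R} holds for $\Phi$ at $h=\rho$ as well. This contradicts irreducibility.
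\end{proof}

\begin{Lemma}\label{lem:cone}
If $\Psi$ is exceptional and $y$ lies in every facet, then $\Psi'=\{h-y: y\in h\in\Psi\}$ is exceptional of rank $r-1$.
\end{Lemma}

\begin{proof}
By \eqref{eq:R}, $\Psi'$ is Cohen-Macaulay of rank $r-1$. Put $\Psi''=\Psi|_{V-y}\subseteq\Psi'$. The variable $x_y$ is regular on $K[\Psi]$, and the quotient by it is $K[\Psi'']\oplus K[\Psi'\setminus\Psi'']$, up to a shift of the second summand. Hence $\Psi'\setminus\Psi''$ is Cohen-Macaulay of rank $r-1$.

So $\{h+y: h\in\Psi'\setminus\Psi''\}$ is a Cohen-Macaulay lower subset of $\Psi$, and it must be empty or all of $\Psi$. Therefore $\Psi$ is $\Psi'*[\emptyset,\{y\}]$ or $\Psi'*\{\{y\}\}$. In either case, if $\Psi'$ were reducible or an interval, the same would hold for $\Psi$.
\end{proof}

When $\Psi$ is contained in a simplicial $(r-1)$-sphere, we orient its facets coherently. Then we have:

\medskip
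(**) If no free ridge contains $g$, the sum of the facets containing $g$ is a cycle of $\Psi_g$.

\begin{Lemma}\label{lem:sphere}
If $\Psi$ is exceptional and is contained in a simplicial $(r-1)$-sphere, then every facet has at least three ridges in $\Psi$.
\end{Lemma}

\begin{proof}
Suppose that $f$ has at most two. By Lemma \ref{lem:exc}(i), $\Psi|_f=\{f,\rho,\rho'\}$ for two ridges $\rho,\rho'$. Then $\rho$ is a cycle, hence a boundary. Subtracting a multiple of $f$, we obtain a nonzero $r$-chain which does not involve $f$ and whose boundary lies in $K\rho+K\rho'$.

Delete $f$ from the dual graph, and let $\mathcal U$ be a component meeting the support of this chain. The chain is constant on $\mathcal U$, so no facet of $\mathcal U$ has a free ridge. Let $z$ be the sum of the facets of $\mathcal U$. Neither $z$ nor $z+f$ is a cycle, by Lemma \ref{lem:exc}(ii). So exactly one of the two ridges, say $\rho$, lies in a facet of $\mathcal U$, and $\partial z=\pm\rho$.

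Let $\Phi$ be the lower subset generated by $\mathcal U$. If $h\in\Phi$ lies in a facet outside $\mathcal U$, then $h\subseteq\rho$ by Lemma \ref{lem:closure}(i), so $h=\rho$. The image of the connecting map $H_{i+1}((\Psi\setminus\Phi)_g)\to H_i(\Phi_g)$ thus consists of multiples of the class of $\rho$. This class is zero because $\partial z=\pm\rho$. So $\Phi$ satisfies \eqref{eq:R}, a contradiction.
\end{proof}

\section{The complement of a facet}

We now determine which graphs of height at most $4$ can carry an exceptional complex, and apply the result to the graphs $G-F$.

A graph is of \textit{type} A, B or C if, after its isolated vertices are deleted, it is respectively:
\begin{enumerate}
\item[(A)] a $7$-cycle;
\item[(B)] the disjoint union of a triangle $tc_1c_2$ and two edges $c_3p_3$, $c_4p_4$, together with a subset of the edges $c_2c_3$, $c_3c_4$, $c_4c_1$;
\item[(C)] an arbitrary graph on four vertices, with a pendant edge attached at each vertex.
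\end{enumerate}

\begin{Proposition}\label{prop:types}
Let $H$ be a graph with $\alpha(H)=r$ and $\sharp V(H)\le r+4$. If $\Delta(H)$ contains an exceptional relative complex of rank $r$, then $\sharp V(H)=r+4$ and $H$ is of type A, B or C.
\end{Proposition}

\begin{proof}
Let $P$ be the set of vertices lying in all facets of the exceptional complex, and let $W$ be the set of those lying in some but not all. The vertices of $P$ have no neighbors in $P\cup W$. Removing $P$ by Lemma \ref{lem:cone}, we obtain an exceptional $\Psi\subseteq\Delta(H|_W)$ of rank $m=\alpha(H|_W)$, with $\sharp W\le m+4$. By Lemma \ref{lem:exc}(iii) we have $m\ge3$, and there is no free ridge if $m=3$.

Delete edges from $H|_W$ to get an $\alpha$-critical graph $L$ on $W$ with $\alpha(L)=m$. It has no isolated vertex, since such a vertex could be added to a facet of $\Psi$ which misses it. By Theorem \ref{th:Hajnal}, $2m\le\sharp W\le m+4$. If $\sharp W=2m$, then $L$ is a perfect matching. Otherwise $m=3$ and $\sharp W=7$, and the components of $L$ are edges and odd cycles. So $L$ is one of
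\[
3K_2,\qquad C_5\sqcup K_2,\qquad C_7,\qquad C_3\sqcup2K_2,\qquad 4K_2 .
\]
In the first two cases $\Delta(L)$ is a $2$-sphere, and (**) contradicts $H_3(\Psi)=0$. In the other cases $\sharp W=m+4$. Hence $V(H)=P\cup W$, and it remains to describe $H|_W$.

\smallskip
\textit{Case $L=C_7$.} The seven triangles of $\Delta(L)$ form a M\"obius band. If one of them is not in $\Psi$, the facets of $\Psi$ can be oriented coherently, and their sum is a cycle. So all seven belong to $\Psi$. They cover all non-edges of $L$, and thus $H|_W=L$.

\smallskip
\textit{Case $L=C_3\sqcup2K_2$.} Here $\Delta(L)$ is the join of a three-point set $T$ and a $4$-cycle $Z$. For an edge $e$ of $Z$ with $e\in\Psi$, the set $T(e)=\{c\in T: e+c\in\Psi\}$ has at least two elements. For $c\in T$, let $z_c\ne0$ be the sum of the facets containing $c$, oriented along $Z$. Since no ridge is free,
\[
\partial z_c=\sum_{e\in\Psi,\ c\in T(e)}e .
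\]
These three boundaries are linearly independent, because $H_3(\Psi)=0$. Hence three edges of $Z$ belong to $\Psi$ and have distinct sets $T(e)$. They form a path $v_0v_1v_2v_3$.

Any two of these three sets cover $T$. So in $H$ the vertices $v_1,v_2$ have no neighbor in $T$, while $v_0$ and $v_3$ have at most one each and no common one. Among the $v_i$, the only possible edge of $H$ outside $L$ is $v_0v_3$. Thus $H$ is of type B.

\smallskip
\textit{Case $L=4K_2$.} Now $\Delta(L)$ is a $3$-sphere, and every facet contains one end of each edge of $L$. By Lemmas \ref{lem:exc} and \ref{lem:sphere},
\begin{equation}\label{eq:one}
\mbox{each facet has at most one free and at most one absent ridge.}
\end{equation}
Suppose that $H$ is not of type C. Then $L$ has an edge $a_2a_5$ whose ends have further neighbors $a_6\sim a_2$ and $a_1\sim a_5$ in $H$. A facet containing $a_1$ contains $a_2$ and not $a_6$, so $a_1\ne a_6$.

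If $a_1a_6$ were an edge of $L$, every facet would contain $\{a_1,a_2\}$ or $\{a_5,a_6\}$, and both would occur. The dual graph would be disconnected, which is impossible by Lemma \ref{lem:closure}(ii) and irreducibility. So we may name the edges of $L$ as $a_1a_4$, $a_2a_5$, $a_3a_6$, $xy$. Every facet then has the form
\[
t_i+z,\qquad t_i=\{a_i,a_{i+1},a_{i+2}\},\quad 1\le i\le4,\quad z\in\{x,y\}.
\]

Some $t_1+z$ is a facet. Its ridges $a_1a_2z$ and $a_1a_3z$ are not inner, so the other two are inner by \eqref{eq:one}. Repeating this, and arguing in the same way with $t_4$, we find that all eight sets $t_i+z$ are facets. Moreover $t_1$, $t_4$, $a_2a_3z$ and $a_4a_5z$ are inner for both $z$. In particular no $t_i$ is free.

We need an observation about links. Suppose that the triangles $f-v$, for $f$ in a component of the dual graph of $\Psi_{\{v\}}$, form a polygon triangulated by diagonals when glued along the inner ridges. Label each side free or absent according to the corresponding ridge, and suppose that both labels occur. Then $\{v\}\notin\Psi$. By Lemma \ref{lem:closure}(iii), a corner $w$ satisfies $\{v,w\}\in\Psi$ exactly when both sides at $w$ are free. If the free sides form $k$ arcs, the Euler characteristic shows that the top homology of the summand in Lemma \ref{lem:closure}(ii) has dimension $1-k$. Hence $k=1$, and the label changes at exactly two corners.

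For $v=z$, the polygon containing $t_1$ is $a_1a_2a_4a_3$ or $a_1a_2a_4a_6a_5a_3$. By \eqref{eq:one}, the label changes at $a_1,a_4$ in the first case and at $a_1,a_6$ in the second. For $v=a_1$ the polygon is $xa_2ya_3$, and the label changes at $x,y$. It follows that the four ridges
\[
a_1a_2x,\quad a_1a_2y,\quad a_2a_4x,\quad a_2a_4y
\]
have the same label, while $a_1a_3x$ and $a_1a_3y$ have the other one. Put $f=t_1+x$.

If the four ridges are absent, then no free ridge contains $a_2$, and $f-a_2$ is free. This contradicts (**) and Lemma \ref{lem:exc}(ii). So they are free.

If $t_2$ is inner, then $\{a_2\}\in\Psi$ by Lemma \ref{lem:closure}(iii). Hence $\Psi|_f=[\{a_2\},f]$, contrary to Lemma \ref{lem:exc}(i). So $t_2$ is absent.

By \eqref{eq:one}, both ridges $a_3a_4z$ are now inner. The polygons at $x$ and $y$ are therefore hexagons, and both ridges $a_3a_5z$ are absent. Thus no free ridge contains $a_3$, while $f-a_3$ is free. This again contradicts (**) and Lemma \ref{lem:exc}(ii).
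\end{proof}

The next lemma controls the defect of a link.

\begin{Lemma}\label{lem:defect}
Let $G$ be Cohen-Macaulay with minimum degree $k\ge1$, and let $T\ne\emptyset$ be independent. Then
\[
\sharp N(T)\ge\sharp T+k-1\qquad\mbox{and}\qquad\delta(G_T)\le\delta(G)-k+1 .
\]
\end{Lemma}

\begin{proof}
Some facet contains $T$ and some facet does not. By strong connectedness there are facets $F\supseteq T$ and $F-v+w$ with $v\in T$ and $w\notin F$. Then $w\in N(T)\setminus N(T-v)$, and the first inequality follows by induction on $\sharp T$.

For the second, we may add to $T$ the isolated vertices of $G_T$. Then $\delta(G_T)=\delta(G)-\sharp N(T)+\sharp T$.
\end{proof}

For an independent set $U$ put
\[
D(G,U)=\{h\in\Delta(G): U\subseteq N(h)\}\subseteq\Delta(G-U).
\]
This is the complement of the union of the stars of the vertices of $U$. That union is the star cluster of Barmak \cite{Ba}.

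\begin{Lemma}\label{lem:dom}
If $G$ is Cohen-Macaulay, then $D(G,U)$ is Cohen-Macaulay of rank $\alpha(G)$.
\end{Lemma}

\begin{proof}
We use induction on $\sharp U$, starting from $D(G,\emptyset)=\Delta(G)$. For $v\in U$, the family $D(G,U)$ is obtained from $D(G,U-v)$ by removing the lower subset $[\emptyset,\{v\}]*D(G_{\{v\}},U-v)$. Both are Cohen-Macaulay of rank $\alpha(G)$ by induction, so \eqref{eq:S} applies.
\end{proof}

\begin{Corollary}\label{cor:types}
Let $G$ be Cohen-Macaulay without isolated vertices, and suppose that $\Delta(G)$ is not shellable. Then $\delta(G)\ge4$. If $\delta(G)=4$ and all degrees are at least $2$, then for every facet $F$ the graph $G-F$ is of type A, B or C, and $\alpha(G-F)=\alpha(G)$.
\end{Corollary}

\begin{proof}
Fix $F$. For $T\subseteq F$ we have
\[
\{h\in\Delta(G): F\setminus N(h)=T\}=[\emptyset,T]*D(G_T,F\setminus T).
\]
These families partition $\Delta(G)$. If we list them by decreasing $\sharp T$, their initial unions are subcomplexes. Hence some $D(G_T,F\setminus T)$ is not shellable. In particular it is nonempty. So $G_T$ has no isolated vertex, since such a vertex would lie in $F\setminus T$.

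Put $r=\sharp(F\setminus T)$. The graph $G_T-F$ has $r+\delta(G_T)$ vertices, and its independence number is $r$ by Lemma \ref{lem:dom}. Now (*) and Proposition \ref{prop:types} give $\delta(G_T)\ge4$, so $\delta(G)\ge4$ by Lemma \ref{lem:defect}. Under the further hypotheses the same lemma forces $T=\emptyset$, and Proposition \ref{prop:types} applies to $G-F$.
\end{proof}

\section{Shellability}

This section completes the proof of Theorem \ref{th:main}. Only (1) $\Rightarrow$ (3) needs an argument. Suppose that it fails over $K$. Throughout the section, $G$ is a Cohen-Macaulay graph with $\delta(G)\le4$ and $\Delta(G)$ not shellable, chosen with as few vertices as possible. Put $\alpha=\alpha(G)$.

Clearly $G$ has no isolated vertices. By Lemma \ref{lem:defect}, $\Delta(G_T)$ is shellable for every independent $T\ne\emptyset$. Since joins of shellable complexes are shellable, $G$ is connected.

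Part (i) of the next lemma is the familiar reduction by a codominated vertex; compare \cite[Lemma 6]{Wo} and \cite{BC}.

\begin{Lemma}\label{lem:red}
{\rm (i)} There are no distinct vertices $u,x$ with $N[u]\subseteq N[x]$.

{\rm (ii)} There is no path $c,v,y,z$ with $\deg v=\deg y=2$ and $N(z)-y\subseteq N(c)$.
\end{Lemma}

\begin{proof}
(i) The map $x\mapsto u$ makes each link of $\Delta(G-x)$ a retract of the corresponding link of $\Delta(G)$. So $\Delta(G-x)$ is Cohen-Macaulay of rank $\alpha$. By Lemma \ref{lem:defect}, $G-x$ has at most one isolated vertex, and hence $\delta(G-x)\le\delta(G)$. Thus $\Delta(G-x)$ is shellable. The remaining faces form the shellable family $\{\{x\}\}*\Delta(G_{\{x\}})$, a contradiction.

(ii) The hypothesis implies $c\not\sim z$. List first the faces avoiding $c$ and $y$, then those containing $c$ but not $y$, and then those containing $y$. These three families are
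\[
[\emptyset,\{v\}]*\Delta(G_{\{v\}}),\qquad [\{c\},\{c,z\}]*\Delta(G_{\{c,z\}}),\qquad \{\{y\}\}*\Delta(G_{\{y\}}).
\]
All are shellable of rank $\alpha$, a contradiction.
\end{proof}

By (i) all degrees are at least $2$, so Corollary \ref{cor:types} applies to every facet $X$. By the type of $X$ we mean the type of $G-X$.

A \textit{tip} of $G-X$ is a vertex whose closed neighborhood in $G-X$ is a clique. That clique is called a \textit{block}. In type A only the isolated vertices are tips. In types B and C the blocks partition $G-X$ into $\alpha$ cliques. Apart from single vertices, they are a triangle and two edges in type B, and four edges in type C.

A facet $X$ is \textit{light} if
\[
\sum_{v\in X}\deg v=\sharp E(G)-\sharp E(G-X)
\]
is as small as possible. A \textit{light pair} $(X,Y)$ consists of two disjoint light facets such that each of the four vertices $c$ of the \textit{middle set} $M=V(G)\setminus(X\cup Y)$ has exactly one neighbor $c^X\in X$ and exactly one neighbor $c^Y\in Y$. This notion is symmetric in $X$ and $Y$.

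In a light pair, the neighbors in $M$ of any $y\in Y$ form a clique, since otherwise two of them could replace $y$ in $Y$. So $X$ is of type B or C, and $Y$ consists of one tip from each block of $G-X$.

\begin{Lemma}\label{lem:pair}
There is a light facet of type B or C. If $X$ is any such facet and $Y$ consists of one tip from each block of $G-X$, then $(X,Y)$ is a light pair.
\end{Lemma}

\begin{proof}
Let $X$ be light of type A, and let $X'=X-v+u$ be an adjacent facet. The vertex $u$ has only one neighbor in $X$, so it lies on the $7$-cycle. Thus $G-X'-v$ is a path on six vertices together with isolated vertices.

If $X'$ were of type A, then $N[u]=N[v]$, contrary to Lemma \ref{lem:red}. It is not of type C, since deleting one vertex from such a graph leaves at least three vertices of degree one. So $X'$ is of type B, with $v$ in the triangle. Then $G-X'$ has at least seven edges, and $X'$ is light.

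For the second assertion, $Y$ is a facet, and each vertex of $M$ has exactly one neighbor in $Y$ and at least one in $X$. So the degree sum of $Y$ is at most that of $X$. Equality must hold, and this gives the claim.
\end{proof}

\begin{Lemma}\label{lem:swap}
Let $(X,Y)$ be a light pair, let $c\in M$, and put $v=c^X$ and $X_c=X-v+c$.
\begin{enumerate}
\item[(i)] $\deg v\le\deg c$, and $X_c$ is light if equality holds.
\item[(ii)] $X_c$ is of type B or C. Each block of $G-X_c$ contains exactly one vertex of $Y$, and each $c'\in M-c$ lies in the block of $(c')^Y$.
\item[(iii)] Let $w\in Y$ be a neighbor of $v$ outside the block of $v$ in $G-X_c$. Then there is $c'\in M-c$ such that $c'\sim w$, $c'\not\sim v$, and every neighbor of $c'$ in $M-c$ is adjacent to $w$.
\end{enumerate}
A vertex $w$ as in {\rm (iii)} exists whenever $v$ has two neighbors in $Y$.
\end{Lemma}

\begin{proof}
The set $X_c$ is a facet, which gives (i).

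In $G-X_c-v=G-X-c$, every vertex lies in a closed neighborhood that is a clique. This fails for a $7$-cycle and for a path on six vertices, so $X_c$ is not of type A. Its $\alpha$ blocks are cliques covering the independent set $Y$, and (ii) follows, as does the last assertion.

In (iii), $w$ is not a tip. Take for $c'$ a tip of its block.
\end{proof}

\begin{Lemma}\label{lem:noisol}
For every light pair, $G|_M$ has no isolated vertex. Consequently, if $X$ is light, no component of $G-X$ is a single edge.
\end{Lemma}

\begin{proof}
Suppose that $c_0\in M$ has degree $2$ in $G$, and put $M_0=M-c_0$. Let $Z$ be the set of vertices $c$ of degree $2$ such that $M_0+c$ is the middle set of a light pair.

Take $c\in Z$ and such a pair $(X,Y)$. By Lemma \ref{lem:swap}(i), $c^X$ has degree $2$. Its neighbors are $c$ and a vertex of $Y$. Hence $(X_c,Y)$ is a light pair, and $c^X\in Z$. By symmetry $c^Y\in Z$. So $Z$ is a nonempty union of components of $G$ which misses $M_0$. This contradicts connectedness.

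The second assertion follows by Lemma \ref{lem:pair}.
\end{proof}

\begin{Lemma}\label{lem:deg3}
For every light pair and every $c\in M$, the vertices $c^X$ and $c^Y$ have degree at least $3$.
\end{Lemma}

\begin{proof}
Suppose that $v=c^X$ has degree $2$, so that $N(v)=\{c,y\}$ with $y\in Y$. Then $Y'=Y-y+v$ is a facet. Hence $\deg y=2$ and $Y'$ is light. Write $N(y)=\{v,z\}$. We have $z\ne c$ by Lemma \ref{lem:red}(i).

In $G-Y'$, the vertex $y$ is a tip with block $\{y,z\}$, so $Y'$ is of type B or C. All vertices of $X\setminus\{v,z\}$ are also tips. If $z\in M$, then $z$ lies in the block of $z^X$ as well, which is impossible. Therefore
\begin{equation}\label{eq:z}
z\in X .
\end{equation}
Put $Q=N(z)\cap M$. It is nonempty by Lemma \ref{lem:noisol}. We have found $\alpha-1$ blocks of $G-Y'$, and the remaining one must be $Q+c$. Let $u$ be a tip of it, and put $X'=X-v-z+y+u$. By Lemma \ref{lem:pair}, $(X',Y')$ is a light pair, with middle set $M'=M-u+z$.

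In this pair $y=z^{X'}$ has degree $2$. The argument for \eqref{eq:z}, applied to the path $z,y,v,c$, gives $c\in X'$. So $u=c$. Since $z$ has exactly one neighbor $z'$ in $Y'$, we obtain
\[
N(c)=Q\cup\{v,c^Y\},\qquad N(z)=Q\cup\{y,z'\}.
\]
By Lemma \ref{lem:red}(ii) we have $z'\ne c^Y$. Hence $z\not\sim c^Y$.

Choose $q\in Q$, so that $q^{X'}=c$. In $G-X'_q$ the block of $c$ is $\{c,v\}$. By Lemma \ref{lem:swap}(iii), the vertex $c^Y\in Y'$ has a neighbor $c'\in M'$ with $c'\not\sim c$. As $c'\ne z$, both $c$ and $c'$ are neighbors of $c^Y$ in $M$. But these neighbors form a clique, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:typeC}
Both facets of a light pair are of type C.
\end{Lemma}

\begin{proof}
Suppose that $X$ is of type B. Two tips of the same block can be interchanged by an automorphism of $G-X$. So we may write $M=\{c_1,c_2,c_3,c_4\}$, where $t=c_1^Y=c_2^Y$ and $G|_M$ is a subgraph of the cycle $c_1c_2c_3c_4$. We claim that, possibly after reversing the numbering,
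\begin{equation}\label{eq:claim}
c_1\sim c_4,\qquad c_2\sim c_3,\qquad N(c_4^X)\cap M=\{c_4\}.
\end{equation}
Recall that $G-Y$ has at most one block with more than two vertices, and none with more than three.

If $c_1^X=c_2^X$, this gives the last condition. The first two then follow from Lemma \ref{lem:red}(i), applied to $c_1$ and $c_2$.

If $c_1^X\ne c_2^X$, we may assume that $a=c_1^X$ has no other neighbor in $M$. By Lemma \ref{lem:deg3} it has two neighbors in $Y$. Lemmas \ref{lem:swap}(iii) and \ref{lem:noisol} give a vertex $c'$ with $N(c')\cap M=\{c_1\}$ and $a\sim(c')^Y$. If $c'=c_2$, then $\deg t\le\deg c_2=3$, so $N[t]=\{t,c_1,c_2,a\}\subseteq N[c_1]$, which is excluded. Hence $c'=c_4$. Then $c_3\sim c_2$ by Lemma \ref{lem:noisol}. The clique $N(c_4^X)\cap M$ lies in $\{c_1,c_4\}$ and does not contain $c_1$. This proves \eqref{eq:claim}.

Now $v=c_4^X$ has two neighbors in $Y$. Apply Lemma \ref{lem:swap}(iii) with $c=c_4$. The resulting vertex $c'$ is not $c_3$, because $c_3\sim c_2$ and $c_2\not\sim c_3^Y$. So $v\sim t$.

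Next apply the lemma to the pair $(Y,X)$ with $c=c_2$. In $G-Y_{c_2}$ the block of $v$ contains $c_4$, so it does not contain $t$. The resulting vertex $c'$ is a neighbor of $v$ in $M$, hence $c'=c_4$. But $c_4\sim c_1$ and $c_1\not\sim v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $(X,Y)$ be any light pair. By Lemma \ref{lem:typeC}, the maps $c\mapsto c^X$ and $c\mapsto c^Y$ are injective. By Lemma \ref{lem:deg3}, each $c^X$ has two neighbors in $Y$. Lemmas \ref{lem:swap}(iii) and \ref{lem:noisol} then show that every vertex of $G|_M$ has a neighbor of degree one in $G|_M$. Hence $G|_M$ consists of two disjoint edges. It follows that $c$, $c^X$ and $c^Y$ have degree $3$ for all $c\in M$.

Fix an edge $e$ in the middle set of some light pair. Let $Z$ be the union of the sets $M\setminus e$ over all light pairs with $e\subseteq M$. Take $c\in Z$ and a corresponding pair $(X,Y)$. The neighbor of $c$ in $M$ belongs to $Z$.

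By Lemma \ref{lem:swap}, $X_c$ is light and of type B or C. In $G-X_c$ the vertex $c^X$ is not a tip, since it has two neighbors in $Y$. The ends of $e$ are not tips either, since they are adjacent and lie in different blocks. So Lemma \ref{lem:pair} gives a light pair whose middle set contains $e+c^X$. Thus $c^X\in Z$, and by symmetry $c^Y\in Z$.

Hence $Z$ is a nonempty union of components of $G$ which misses $e$. This contradicts the connectedness of $G$.
\end{proof}

\section{Sharpness}

The two examples of this section prove Theorem \ref{th:sharp}. Adding a disjoint triangle to a graph raises the defect by one. It does not affect Cohen-Macaulayness, shellability or vertex decomposability, since these properties pass to joins and to links. So it suffices to treat $d=5$ in (i) and $d=3$ in (ii).

\begin{Example}\rm
There is a graph $G$ on $11$ vertices such that $\Delta(G)$ triangulates the real projective plane. It is attributed to Terai and occurs in \cite{Ka}; it is the graph $G_1$ of \cite{VT}, where its edges are listed. Here $\delta(G)=11-6=5$. By Reisner's criterion, $G$ is Cohen-Macaulay exactly when the characteristic is not $2$. In particular $\Delta(G)$ is not shellable.
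\end{Example}

\begin{Example}\rm
Let $H$ be the graph on $W\cup\{a,b\}$, where $W=\{u,1,\dots,6\}$, with the edges
\[
au,\quad a5,\quad bu,\quad b2,\quad\mbox{and}\quad jk\ \mbox{ for } k-j\ge3 .
\]
The complex $\Gamma=\Delta(H|_W)$ has the shelling $u123$, $u234$, $u345$, $u456$. The faces of $\Delta(H)$ meeting $\{a,b\}$ form a relative complex $J$ with the shelling
\begin{gather*}
[a,a123],\quad [a4,a234],\quad [b,b456],\quad [b3,b345],\\
[ab,ab34],\quad [b1,ab13],\quad [a6,ab46].
\end{gather*}
Put $L=\{u,1,2,3\}$ and $R=\{u,4,5,6\}$.

Take three disjoint copies $H_i$ of $H$, indexed by $i\in\mathbb Z/3$. Join both $a_i$ and $b_i$ to every vertex of $H_{i+1}$ outside $L_{i+1}$, and to every vertex of $H_{i-1}$ outside $R_{i-1}$. Call the resulting graph $G$. Then $\Delta(G)$ consists of the subcomplex $\Gamma_0*\Gamma_1*\Gamma_2$ and the three families
\[
J_i*[\emptyset,L_{i+1}\cup R_{i-1}],\qquad i\in\mathbb Z/3,
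\]
between which there are no inclusions of faces. All four are shellable of rank $12$. Hence $\Delta(G)$ is shellable, and $\delta(G)=27-24=3$.

We check that every vertex $v$ lies in a facet $f$ such that $f-v$ is free. If $v\in L_{i+1}\cup R_{i-1}$, take any facet containing $a_i$, since all such facets contain $v$. This covers $W_0\cup W_1\cup W_2$. For $v=a_i$ and $v=b_i$, take the facets extending the faces $ab13$ and $ab46$ of $J_i$, respectively.

So for every $v$, the complex $\Delta(G-v)$ has a facet with $11$ elements. It also has one with $12$ elements, because $v$ is not isolated. Thus no vertex deletion is pure, and $\Delta(G)$ is not vertex decomposable.
\end{Example}

\end{document}
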